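\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\calA}{{\mathcal A}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mL}{{\mathbb L}}
\newcommand{\mE}{{\mathbb E}}
\newcommand{\mP}{{\mathbb P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[A short proof of perfect simulation]{A short proof of perfect
simulation for the infinite random cluster model at low or high
temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Santis and Maffei proved that the random cluster measure of an
infinite graph can be sampled exactly on any finite set of edges when
its parameters are close enough to one or to zero. We give a short proof
of their theorem, under the same hypotheses and for the same dynamics,
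and we recover its consequences for the Ising and Potts models.
\end{abstract}

\maketitle

The random cluster model of Fortuin and Kasteleyn \cite{FK} opens or
closes at random the edges of a graph $G=(V,E)$. It depends on a number
$q\geq1$ and on a parameter $p_e\in[0,1]$ for each edge, and for integer
$q$ it encodes the Ising and Potts models. When $G$ is infinite, the
state of an edge may be affected by open paths of any length. It is
therefore not obvious that a finite computation can sample even one edge
exactly.

De Santis and Maffei \cite{DM} showed that this is possible in two
regimes. At \emph{low temperature}, $G$ comes from a polyhedral
tessellation of $\mR^d$, two edges are \emph{near} if they lie in a
common cell, and $\pi_e=1-\hat p_e$, where
$\hat p_e=p_e/(p_e+q(1-p_e))$. At \emph{high temperature}, $G$ is any
countable graph with finite degrees, two edges are near if they share a
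vertex, and $\pi_e=p_e$. In both cases the hypothesis is
\begin{equation}\label{eq:hyp}
\pi_e<1\ \text{ for all }e,\qquad
\lim_{\Lambda\uparrow E}\,\sup_{e\notin\Lambda}g_e<1,\qquad
\text{where }\ g_e=2\pi_e+3\sum_{\substack{f\neq e\\ f\text{ near }e}}\pi_f .
\end{equation}
Their theorem concerns a Glauber dynamics started in the distant past.
It says that the final state of any finite set of edges is almost surely
determined by a finite part of the random input, which can be found
explicitly. As a result the random cluster measure is unique and can be
simulated perfectly. Our purpose is to give a simpler proof of this
statement, which is Theorem~\ref{thm:main} below.

From \cite{DM} we keep the dynamics, the coloring of its updates in
black, gray and white, and the plan of enclosing the relevant updates by
updates of a single color. The proof then has three steps, common to the
two regimes.

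Lemma~\ref{lem:screen} says that a boundary of constant state screens
connectivity. At low temperature \cite{DM} obtains this by showing that
boundaries are connected, with the help of separating hypersurfaces and
successive subdivisions, and then rerouting a path one excursion at a
time. We never show that a boundary is connected. One identity modulo
$2$ reroutes the whole path at once.

Theorem~\ref{thm:coupling} says that two evolutions agree on any finite
enclosed set of updates. It follows by looking at their first
disagreement, and replaces an induction over regions defined level by
level in a tessellation of $\mR^{d+1}$.

Theorem~\ref{thm:finite} says that a finite enclosed set exists. The
difficulty is that \eqref{eq:hyp} allows finitely many exceptional
edges, each of which is updated infinitely often. In \cite{DM} this is
handled by a zero--one law, the FKG inequality and a supermartingale
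estimate applied to several families of crossing events. We use one
first moment bound and Fatou's lemma.

In Section~\ref{sec:simulation} these steps are assembled into the
algorithm, and existence and uniqueness of the measure are derived from
it. Section~\ref{sec:potts} treats the Potts model. The only geometric
input is that the first homology of $\mR^d$ vanishes. Monotonicity and
correlation inequalities are not used.

We close with the related literature. Coupling from the past is due to
Propp and Wilson \cite{PW}, and was carried to infinite Markov fields in
\cite{BS,HS}. Dynamics for the infinite random cluster model were
studied by Grimmett \cite{G95}. Harel and Spinka \cite{HaSp} use
monotone coupling from the past to code the model finitarily on
quasi-transitive graphs. For constant $p$ they reach a much wider range
of parameters, but they take uniqueness of the measure as a hypothesis,
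whereas here it is a conclusion. The identity in Lemma~\ref{lem:screen}
is the one Tim\'ar \cite{Ti}, following Babson and Benjamini \cite{BB},
used to prove connectedness of boundaries; we apply it directly to open
paths. The result of \cite{BB} was applied to random cluster measures
with $p$ close to one in \cite{HJL}. It is also well known that a line
of defects does not make subcritical percolation percolate (see
\cite{FIV}), and our proof of Theorem~\ref{thm:finite} adapts the search
for cut points in one-dimensional long range percolation \cite{Sc}.

\section{Conventions on graphs}\label{sec:graphs}

Throughout, $G=(V,E)$ is countable and every vertex has finite degree.
Parallel edges are allowed and loops are not. A path has no repeated
vertex and is identified with its set of edges. Finite sets of edges are
added modulo $2$, so that $+$ denotes symmetric difference. Such a set
is \emph{even} if every vertex has even degree in it. If $a$ and $b$ are
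the only two vertices of odd degree in a finite set of edges, then the
set contains a path from $a$ to $b$, because each of its components has
an even number of vertices of odd degree.

\section{Random cluster measures}\label{sec:measures}

Let $\Omega=\{0,1\}^E$. An edge $e$ is \emph{open} in $\omega\in\Omega$
if $\omega_e=1$, and two vertices are \emph{connected} in $\omega$ if an
open path joins them. Let $K_e$ be the event that the ends of $e$ are
joined by an open path avoiding $e$. Note that $\hat p_e\leq p_e$. A
probability measure $\mu$ on $\Omega$ satisfies the \emph{DLR equation
at $e$} if
\begin{equation}\label{eq:DLR}
\mu(\omega_e=1\mid \omega_f,\ f\neq e)
=\hat p_e+(p_e-\hat p_e)\mathbf 1_{K_e}(\omega)\qquad\mu\text{-a.s.}
\end{equation}
We write $\calR_{p,q}$ for the set of measures that satisfy it at every
edge.

For $\xi\in\Omega$ and a finite $\Lambda\subset E$, let
$\phi^\xi_\Lambda$ be the probability measure on the configurations
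equal to $\xi$ outside $\Lambda$ with weights proportional to
$$
q^{k(\omega,\Lambda)}\prod_{e\in\Lambda}p_e^{\omega_e}(1-p_e)^{1-\omega_e},
$$
where $k(\omega,\Lambda)$ counts the open components containing an end
of an edge of $\Lambda$. Opening an edge $e\in\Lambda$ leaves $k$
unchanged on $K_e$ and lowers it by one otherwise. Hence
$\phi^\xi_\Lambda$ satisfies \eqref{eq:DLR} at every $e\in\Lambda$. We
write $\calW_{p,q}$ for the set of weak limits of sequences
$\phi^{\xi_n}_{\Lambda_n}$ with $\Lambda_n\uparrow E$. The choice
$\xi_n\equiv0$ gives the \emph{free} measure. See \cite{G06} for
background.

\section{Definition of the dynamics}\label{sec:dynamics}

Enumerate $E=\{e_1,e_2,\dots\}$ and let $\calA=\mZ_{<0}\times E$. An
element $z=(n,e)$ of $\calA$ is the \emph{site} over $e$ at \emph{level}
$n$. Sites are ordered first by level and then by the index of the edge.
Let $u=(u_z)_{z\in\calA}$ be independent uniform variables on $[0,1]$.
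The site $z=(n,e)$ is
$$
\text{\emph{black} if }u_z<\hat p_e,\qquad
\text{\emph{gray} if }\hat p_e\leq u_z<p_e,\qquad
\text{\emph{white} if }u_z\geq p_e .
$$

A \emph{history} is a function $x:\calA\to\{0,1\}$. Given $z=(n,e)$ and
an edge $f$, let $z_f$ be the last site over $f$ that does not come
after $z$. Thus $z_e=z$, and $z_f$ is always $(n,f)$ or $(n-1,f)$. The
configuration $x[z]$ \emph{seen from} $z$ is given by
$$
x[z]_e=0,\qquad x[z]_f=x(z_f)\quad\text{for }f\neq e .
$$
It involves only sites earlier than $z$. We say that $x$ \emph{follows
$u$ at $z$} if
\begin{equation}\label{eq:rule}
x(z)=\begin{cases}
1&\text{when $z$ is black,}\\
\mathbf 1_{K_e}(x[z])&\text{when $z$ is gray,}\\
0&\text{when $z$ is white.}
\end{cases}
\end{equation}
This rule resamples the edge $e$ with the probability \eqref{eq:DLR}, so
it preserves any measure that satisfies the DLR equation at $e$.

Given $\omega\in\Omega$ and $N<0$, put $x(n,e)=\omega_e$ for $n<N$ and
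apply \eqref{eq:rule} to the remaining sites in order. We denote the
final configuration $x(-1,\cdot)$ by $X^{(\omega,N)}(u)$. It is the
configuration called $X^{(\omega,N)}_{0,0}(u)$ in \cite{DM}.

\section{Simplicial graphs and boundaries}\label{sec:simplicial}

\subsection{Definitions}
A \emph{cell} is the image of a compact convex polytope under a
continuous, injective, piecewise affine map. A \emph{polyhedral
tessellation} is a locally finite family of cells that covers $\mR^d$,
contains the faces of its members, and in which any two cells meet in a
union of common faces. Its vertices and edges form a \emph{simplicial
graph}; the cubic lattice $\mL^d$ is an example. We call \emph{polygon}
the set of edges of a two-dimensional cell.

A tessellation is a regular CW decomposition of $\mR^d$. With
coefficients in $\mZ/2\mZ$, its cellular $1$-cycles are the even sets
and its $1$-boundaries are the sums of polygons. Cellular homology
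equals singular homology \cite[Section~2.2, Theorem~2.35]{Ha}, and
$H_1(\mR^d;\mZ/2\mZ)=0$. Therefore
\begin{equation}\label{eq:cycles}
\text{every even set is a sum of finitely many polygons.}
\end{equation}
On $\mL^d$ this is visible directly: exchanging two consecutive
perpendicular steps of a closed walk adds a unit square.

From now on one of the two regimes is fixed.
\begin{itemize}
\item \emph{Low temperature:} $G$ is simplicial, two edges are near if
some cell contains both, and $s=1$.
\item \emph{High temperature:} two edges are near if they share a
vertex, and $s=0$.
\end{itemize}
The \emph{boundary} $\Delta(D)$ of $D\subset E$ is the set of edges
outside $D$ that are near an edge of $D$. We put
$\bar D=D\cup\Delta(D)$, which is finite whenever $D$ is.

\subsection{A boundary of constant state screens connectivity}

\begin{lemma}\label{lem:screen}
Let the vertices $a\neq b$ be joined by a path $\alpha\subset D$.
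Suppose that $\omega,\omega'\in\Omega$ agree on $D$ and are both equal
to $s$ on $\Delta(D)$. Then $a$ and $b$ are connected in $\omega$ if and
only if they are connected in $\omega'$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a path from $a$ to $b$ that is open in $\omega$. At high
temperature, the first edge of $\gamma$ outside $D$ would lie in
$\Delta(D)$ and be closed. So $\gamma\subset D$, and $\gamma$ is open in
$\omega'$.

At low temperature, write the even set $\alpha+\gamma$ as a sum of
polygons. Let $\sigma$ be the sum of those having an edge in $D$, and
$\sigma'$ the sum of the others. Put
$$
\gamma'=\alpha+\sigma=\gamma+\sigma' .
$$
The first expression gives $\gamma'\subset\bar D$, and the second gives
$\gamma'\cap D=\gamma\cap D$. So every edge of $\gamma'$ is open in
$\omega'$. The vertices of odd degree in $\gamma'$ are $a$ and $b$, so
$\gamma'$ contains a path between them. The converse follows by
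symmetry.
\end{proof}

\section{Coupling at low and at high temperature}\label{sec:coupling}

Call a site \emph{good} if it is black at low temperature, or white at
high temperature, and \emph{bad} otherwise. Rule \eqref{eq:rule} gives a
good site the value $s$, and gray sites are always bad. Two distinct
sites $(n,e)$ and $(m,f)$ are \emph{neighbors} if $|n-m|\leq1$ and $f$
is equal or near to $e$.

A set of sites is \emph{sealed} if it contains all the neighbors of each
of its bad sites. For $F\subset E$, let $R_F=R_F(u)$ be the smallest
sealed set containing $\{-1\}\times F$. It consists of $\{-1\}\times F$,
the clusters of bad sites that meet it, and the neighbors of these
clusters.

\begin{theorem}\label{thm:coupling}
Fix $u$ and a finite sealed set $R$. Two histories that follow $u$ at
every site of $R$ agree on $R$.
\end{theorem}

\begin{proof}
Otherwise let $z=(n,e)$ be the first site of $R$ at which the histories
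$x$ and $x'$ differ. It must be gray. Put
$$
D=\{f\in E: z_f\text{ is a bad site of }R\}.
$$
Then $e\in D$, and $x[z]$ and $x'[z]$ agree on $D$ by the choice of $z$.
If $f\in\Delta(D)$ is near $f'\in D$, then $z_f$ is a neighbor of
$z_{f'}$, so $z_f\in R$. Since $f\notin D$, the site $z_f$ is good.
Hence $x[z]$ and $x'[z]$ both equal $s$ on $\Delta(D)$. By
Lemma~\ref{lem:screen} with $\alpha=\{e\}$, both lie in $K_e$ or neither
does. So $x(z)=x'(z)$, a contradiction.
\end{proof}

This takes the place of Theorems 4 and 5 of \cite{DM} (we refer to the
arXiv version). The clusters $C^w_F$ and $C^b_F$ of that paper are
contained in $R_F$, and at low temperature $R_F$ is exactly the set of
sites examined in Steps 1--5 of its algorithm. The cluster $C^b_F$ grows
only from the gray sites of $\{-1\}\times F$; this amounts to discarding
from $F$ the edges already decided by their color.

Those two statements need a small correction. Their region $\bar H$
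omits the good sites just below the cluster, which $R_F$ includes. These
sites matter: on $\mL^2$, a gray site $(-1,e_1)$ with black neighbors
takes the value $1$, but it takes the value $0$ if level $-2$ is made
white. Also, to determine all the edges of $\Delta(F)$ one must in
general start from $\bar F$ rather than $F$.

\section{Conditions for the clusters to be finite}\label{sec:finite}

Sites are bad independently, and a site over $e$ is bad with probability
$\pi_e$. The number $g_e$ in \eqref{eq:hyp} is therefore an upper bound
for the expected number of its bad neighbors. The next result contains
Theorems 7 and 8 of \cite{DM}.

\begin{theorem}\label{thm:finite}
Assume \eqref{eq:hyp}. For every finite $F\subset E$, the set $R_F$ is
almost surely finite.
\end{theorem}

\begin{proof}
Choose $g\in(0,1)$ and a finite nonempty $S\supset F$ such that
$g_e\leq g$ outside $S$. Let $Q=\mZ_{<0}\times S$. An \emph{arm} of
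length $m\geq0$ is a sequence of distinct sites $z_0,\dots,z_m$, each a
neighbor of the next, such that $z_0\in Q$ and $z_1,\dots,z_m$ are bad
and outside $Q$. Summing over $z_m,\dots,z_1$ in turn, we see that the
expected number of arms of length $m$ from a given $z_0$ is at most
$cg^m$, where $c=1+\max_{e\in S}g_e/g$.

For $t<0$, let $R^t$ consist of the sites on the arms that start at a
level $\geq t$, together with their neighbors. This set contains
$\{-1\}\times F$ and is almost surely finite, since the expected number
of these arms is finite. Let $T^t$ be the part of $R^t\cap Q$ below
level $t$.

\emph{If all the sites of $T^t$ are good, then $R^t$ is sealed.} Indeed,
a bad site of $R^t$ in $Q$ then has level $\geq t$ and is itself one of
the arms, of length zero. A bad site of $R^t$ outside $Q$ either lies on
one of the arms or extends an initial part of one. In each case its
neighbors belong to $R^t$. So it suffices to find a $t$ for which $T^t$
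is entirely good.

Let $z\in T^t$ have level $t-k$. It is a neighbor of the last site of an
arm $z_0,\dots,z_m$ that starts at a level $\geq t$, and so $m\geq k-1$.
Then $z,z_m,\dots,z_1$ is also an arm. Thus $z$ starts an arm of length
$k-1$, an event of probability at most $cg^{k-1}$. Summing over $z$ gives
$$
\mE\,|T^t|\leq \frac{c\,|S|}{1-g}\qquad\text{for all }t<0 .
$$
By Fatou's lemma, $\liminf_{t\to-\infty}|T^t|<\infty$ almost surely.

The sets $T^t\subset Q$ depend only on the colors outside $Q$. Condition
on those colors. There is then an $M$ such that $|T^t|\leq M$ for
infinitely many $t$. As $T^t$ lies below level $t$, we can select
infinitely many such $t$ for which the sets $T^t$ are pairwise disjoint.
These sets are entirely good independently of one another, each with
probability at least $\min_{e\in S}(1-\pi_e)^M>0$. Almost surely one of
them is.
\end{proof}

\section{Perfect simulation and uniqueness}\label{sec:simulation}

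The algorithm receives a finite set $F\subset E$ and generates each
$u_z$ when it is first needed.

\begin{enumerate}[\indent Step 1:]
\item put $R=\{-1\}\times F$;
\item as long as a bad site of $R$ has a neighbor outside $R$, add that
neighbor to $R$;
\item put $x=0$ outside $R$, and compute $x$ on $R$ by applying
\eqref{eq:rule} to its sites in increasing order;
\item return $x(-1,e)$ for $e\in F$.
\end{enumerate}
Step 2 builds $R_F$. If this set is finite, each connectivity test in
Step 3 concerns at most $|R_F|$ open edges.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}, at low or at high temperature, and let
$F\subset E$ be finite.
\begin{enumerate}[\indent (i)]
\item The algorithm stops almost surely. Its output is the restriction
to $F$ of $X^{(\omega,N)}(u')$, for every $\omega\in\Omega$, every $N$
such that $R_F\subset[N,-1]\times E$, and every $u'$ that agrees with
$u$ on $R_F$.
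\item There is a measure $\phi$ such that
$\calR_{p,q}=\calW_{p,q}=\{\phi\}$, and the law of the output is the
marginal $\phi_F$ of $\phi$ on $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
The algorithm stops by Theorem~\ref{thm:finite}. The history built in
Step 3 follows $u$ on $R_F$. By Theorem~\ref{thm:coupling}, every history
that follows $u$ on $R_F$ reproduces the output on $\{-1\}\times F$. This
proves (i). Since $R_F$ increases with $F$, it also shows that the
outputs for all finite $F$ are restrictions of one random configuration
$Y$. Let $\phi$ be the law of $Y$.

Let $\mu$ satisfy \eqref{eq:DLR} at every edge of a finite set $\Lambda$.
Draw a configuration from $\mu$, independently of $u$, and perform on it
only the updates at the sites of $[N,-1]\times\Lambda$. Each of these
finitely many updates preserves $\mu$. If they include all of $R_F$, the
result agrees with $Y$ on $F$. Hence
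$$
\|\mu_F-\phi_F\|_{TV}\leq\mP\big(R_F\not\subset[N,-1]\times\Lambda\big).
$$
The right side tends to zero as $N\to-\infty$ and $\Lambda\uparrow E$.
So $\calR_{p,q}\subset\{\phi\}$, and $\phi^{\xi_n}_{\Lambda_n}\to\phi$
for all $\xi_n$ and all $\Lambda_n\uparrow E$.

It remains to check that $\phi\in\calR_{p,q}$. Starting from a finite set
$F$, keep adding boundary edges whose site at level $-1$ is bad, and call
the resulting set $D_F$. Then $\{-1\}\times D_F\subset R_{\bar F}$, so
almost surely
\begin{equation}\label{eq:DF}
D_F\text{ is finite}\qquad\text{and}\qquad Y=s\text{ on }\Delta(D_F).
\end{equation}
Take $F=\{e\}$ and apply Lemma~\ref{lem:screen} after closing $e$. It
shows that $\mathbf 1_{K_e}$ is constant on the configurations that agree
with $Y$ on the finite set $\bar D_F$. Thus $\mathbf 1_{K_e}$ is
continuous $\phi$-almost everywhere. Equation \eqref{eq:DLR}, integrated
against any function of finitely many edges other than $e$, therefore
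passes from $\phi^{\xi_n}_{\Lambda_n}$ to the weak limit $\phi$.
\end{proof}

We add two remarks, which are not needed for the theorem.

The first justifies the linear average cost announced in \cite{DM}.
Suppose that $g=\sup_e g_e<1$ and that the sizes $|\Delta(\{e\})|$ are
bounded. Let $C$ be the set of sites reached from $z=(-1,e)$ by paths
whose later sites are all bad. Then $|R_{\{e\}}|=O(|C|)$, and the
algorithm computes $Y_e$ in $O(|C|^2)$ operations. Given paths from $z$
to $y$ and to $y'$, let $w$ be the last site of the second that lies on
the first. We obtain three paths, from $z$ to $w$, from $w$ to $y$ and
from $w$ to $y'$, whose non-initial sites are distinct and bad. Counting
such triples, as in the tree graph bound of \cite{AN}, gives
$\mE|C|^2\leq(1-g)^{-3}$. Treating the edges of $F$ one at a time, with
the same $u$, thus costs $O(|F|)$ on average.

The second is that the proof allows better constants.
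Lemma~\ref{lem:screen} only needs two edges to be near when they lie on
a common polygon. Theorem~\ref{thm:coupling} only needs pairs of
neighbors of the form $z_f,z_{f'}$ with $f\neq f'$, and a site has at
most two such neighbors over each other edge. With these smaller
relations the proofs are unchanged, and $g_e$ may be replaced by
$2\sum_{f\in\Delta(\{e\})}\pi_f$. On $\mL^d$, $d\geq2$, with constant
$p$, the low temperature condition becomes $12(d-1)(1-\hat p)<1$, in
place of $((4d-1)3^{d-1}-1)(1-\hat p)<1$.

\section{Application to the Ising and Potts models}\label{sec:potts}

Let $q\geq2$ be an integer and $p_e=1-\exp(-\beta J_e)$, where $\beta$ is
the inverse temperature and the $J_e>0$ are the interactions. The Potts
measure with free boundary conditions is obtained from the free random
cluster measure by giving each open component an independent uniform
spin in $\{1,\dots,q\}$; see \cite{ES} and \cite[Chapters 1 and 4]{G06}.
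The Ising model is the case $q=2$.

\begin{corollary}
Assume \eqref{eq:hyp}, at low or at high temperature. For every finite
$W\subset V$, the spins of the free Potts measure on $W$ can be sampled
exactly by an algorithm that stops almost surely.
\end{corollary}

\begin{proof}
Choose a finite $F\subset E$ containing a path between any two vertices
of $W$ that lie in the same component of $G$. Construct $D_F$, and
compute $Y$ on $\bar D_F$ by the algorithm of
Section~\ref{sec:simulation}, with the same $u$. By \eqref{eq:DF} and
Lemma~\ref{lem:screen}, two vertices of $W$ are connected in $Y$ if and
only if they remain connected when all the edges outside $\bar D_F$ are
closed. So a finite computation gives the partition of $W$ induced by the
open components of $Y$. By Theorem~\ref{thm:main} the law of $Y$ is the
free measure, and it remains only to give each class of the partition an
independent uniform spin.
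\end{proof}

\end{document}
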